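\documentclass[aps,prb,twocolumn,floatfix,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Sharp Bound Relating Nullity and Maximum Matching in Edge-Inflated Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing the edges of a random graph by tight-binding chains can produce a zero-energy flat band. Its degeneracy $\eta$ was recently conjectured to equal, up to small deviations, the number $N-2\nu$ of sites missed by a maximum matching. Here we determine how large the deviation $\Delta=N-2\nu-\eta$ can be. With random magnetic flux, the setting in which the conjecture was tested, we prove that $\Delta\ge0$ and $\E\Delta\le\frac14\ln N_o+\frac72$. This holds for a uniformly random seed graph on $N_o$ sites with any degree sequence and any list of chain lengths, and also for small-world seeds. The coefficient $\frac14$ is optimal. Under an explicit condition, met by randomly inflated regular, Erd\H{o}s-R\'enyi, small-world, and scale-free seeds, the mean deviation stays bounded. For randomly inflated Voronoi and Delaunay seeds the conjecture is false, since $\Delta$ is extensive. Without flux, we prove that the deviation is bounded in probability for a range of regular and Erd\H{o}s-R\'enyi seeds, and unbounded for the planar ones.
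\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The degeneracy of a flat band can often be found by counting, without diagonalizing the Hamiltonian. On a bipartite lattice the sublattice imbalance bounds the number of zero-energy states from below \cite{Sutherland,Lieb,Leykam}. On a tree with $N$ sites their number is exactly $N-2\nu$, where $\nu$ is the size of a maximum matching. For a network with many loops, both even and odd, neither rule applies directly.

Berkovits \cite{Berkovits} recently showed that flat bands appear when the edges of a random seed graph are replaced by chains. He conjectured that the tree formula still gives the nullity $\eta$ of the inflated graph, in the sense that
\begin{equation}
\Delta(G)=N-2\nu(G)-\eta(G)
\label{Delta}
\end{equation}
is small. His simulations with random magnetic flux always gave $\Delta\ge0$, with values of order one, or of order ten for Voronoi seeds. He derived $\Delta=0$ when all chains are odd and a constraint matrix has full rank. The case of mixed parities and the role of planarity were left open. Identical chains on infinite graphs have since been treated in Ref.~\onlinecite{Gomez}.

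Rigorous results on uninflated random graphs are of two kinds. The rank and the matching number are known up to errors $o(N)$ for broad classes of degree distributions \cite{BLS11,BLS13,HMZ}. For Erd\H{o}s-R\'enyi graphs of fixed mean degree $c\ne e$, Glasgow, Kwan, Sah, and Sawhney \cite{GKSS} proved much more: the adjacency rank, $2\nu$, and twice the fractional matching number $\nu_f$ differ by amounts that are bounded in probability. Their proof uses the structure of the core left by leaf removal in that ensemble, and excludes its critical point $c=e$.

Here we show that, with random flux, one bound holds for all degree sequences. For a random seed on $N_o$ sites, in the class defined in Sec.~\ref{s2},
\begin{equation}
\Delta\ge0,\qquad \E\Delta\le\tfrac14\ln N_o+\tfrac72 .
\label{main}
\end{equation}
The bound is valid at every finite size. It needs no assumption on sparsity, on moments of the degrees, or on the distance from a critical point. Seeds of degree two attain it up to an additive constant. We then give an explicit condition under which $\E\Delta=O(1)$, and show that $\Delta$ is proportional to $N_o$ for Voronoi and Delaunay seeds. Section~\ref{s4} treats Hamiltonians without random flux.

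\section{Inflation}
\label{s2}

Let $G_o$ be a simple graph with $N_o$ sites and $M_o$ edges. Inserting $\ell_e\ge0$ sites into each edge $e$ gives the inflated graph $G$, with $N$ sites. The path replacing $e$, including its endpoints, is a \emph{chain}. It is odd or even according to the parity of $\ell_e$. The Hamiltonian is
\begin{equation}
H=-\sum_{(u,v)}\bigl(t_{uv}|u\rangle\langle v|+t_{uv}^*|v\rangle\langle u|\bigr),
\label{H}
\end{equation}
where $t_{uv}=|t_{uv}|e^{i\varphi_{uv}}\neq0$ on each bond of $G$, and $\eta=\dim\ker H$. The moduli are arbitrary. \emph{Random flux} means that, given the graph and the moduli, the phases have a joint probability density.

We consider seeds made of a fixed \emph{backbone} and further edges, which we call \emph{mobile}. We make three assumptions.

(A1) The backbone is a forest, possibly without edges, or a ring through all seed sites.

(A2) Given the degree sequence, the seed is uniform among all simple graphs with those degrees that contain the backbone, or among the connected ones.

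(A3) Given the degree sequence, the backbone lengths and the list of mobile lengths are independent of the seed. The list is assigned to the mobile edges in uniformly random order.

With an empty backbone this covers random regular graphs (RRGs), Erd\H{o}s-R\'enyi graphs (ERGs), whether or not they are conditioned to be connected, and scale-free graphs (SFGs) drawn uniformly with power-law degrees. A ring backbone gives small-world graphs (SWGs). Voronoi tessellation graphs (VTGs) and Delaunay triangulation graphs (DTGs) do not satisfy (A2).

Assumption (A3) covers uniform inflation, $\ell_e=L$, and independent identically distributed lengths. It also covers the \emph{sequential} rule of Ref.~\onlinecite{Berkovits}, in which each of $\lfloor\bar LM_o\rfloor$ sites is inserted into a uniformly chosen edge.

For fixed $\bar L>0$, the sequential rule is the same as independent Poisson lengths of mean $\bar L$, conditioned on their total. The conditioning event has probability of order $M_o^{-1/2}$. Given all the parities, the Poisson lengths remain independent and nondegenerate. By the Kolmogorov-Rogozin inequality \cite{Rogozin}, their total then takes any one value with probability $O(M_o^{-1/2})$. Bayes' rule gives
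\begin{equation}
\PP_{\rm seq}(\pi)\le C_{\bar L}\,\PP_{\rm Poisson}(\pi)
\label{transfer}
\end{equation}
for every pattern $\pi$ of parities. We write $p$ for the probability that a chain is odd, so that $p=(1-e^{-2\bar L})/2$ for Poisson lengths.

\section{Maximum matching and nullity}
\label{s3}

Write $\delta=N-2\nu$ for the matching deficiency. Three elementary rules hold for all nonzero hoppings. The first and the third are used in Ref.~\onlinecite{Berkovits}.

(R1) Deleting a leaf and its neighbor changes neither $\eta$ nor $\delta$. In particular, $\Delta=0$ for forests.

(R2) Deleting one site changes each of $\eta$ and $\delta$ by at most one. For $\eta$ this follows from eigenvalue interlacing.

(R3) A segment $u,x_1,x_2,v$ of a chain can be replaced by one bond with hopping $-t_{ux_1}t_{x_2v}/t_{x_2x_1}$, without changing $\eta$ or $\delta$. For $\eta$ this is a Schur complement.

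In this section the flux is random unless stated otherwise. By (R3), $\Delta$ then depends only on the seed and on the parities of the chains.

\subsection{Exact result for arbitrary graphs}
\label{exact}

We use the Gallai-Edmonds theorem \cite{LP}. Let $D$ be the set of sites missed by at least one maximum matching, and let $A$ be the set of their neighbors outside $D$. The components of $D$ are exactly the odd-sized components of $G-A$. Each is \emph{factor-critical}: deleting any one of its sites leaves a graph with a perfect matching. Every maximum matching is perfect on the even components of $G-A$, pairs all but one site within each odd component, and matches $A$ into distinct odd components.

We also use the Tutte-Berge bound \cite{LP}. For any set $Y$ of sites, a matching misses at least
\begin{equation}
\#\{\text{odd components of }G-Y\}-|Y|
\label{TB}
\end{equation}
sites. If some matching attains this number, it is maximum and $Y$ is called a \emph{barrier}. Every maximum matching then covers $Y$ and the even components of $G-Y$. The set $A$ is a barrier.

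Call a component of $D$ a \emph{blossom} if it has more than one site, and a \emph{singleton} otherwise. A maximum matching \emph{exposes} a component if it misses one of its sites. Let $\rho(G)$ be the largest number of blossoms exposed by a single maximum matching.

The families of components exposed by maximum matchings are the complements of the families onto which $A$ can be matched. They are therefore the bases of a matroid, the dual of a transversal matroid \cite{Oxley}. Each component lies in some basis, by the definition of $D$. The augmentation property then shows that \emph{every blossom belongs to a family of $\rho$ blossoms exposed by one maximum matching}.

Fix a maximum matching that exposes $\rho$ blossoms, and hence $\delta-\rho$ singletons. Start from these singletons. Repeatedly step to a neighbor in $A$, and from there to the component to which that neighbor is matched. No blossom can be reached, because shifting the matching along a shortest such route would expose $\rho+1$ blossoms.

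The components reached thus form a set $I$ of singletons. Its set of neighbors $\Gamma(I)$ is matched bijectively to the unexposed members of $I$. Since $H$ maps states supported on $I$ to states supported on $\Gamma(I)$,
\begin{equation}
\eta\ge|I|-|\Gamma(I)|=\delta-\rho
\label{lower}
\end{equation}
for every choice of hoppings.

For the converse, take a bond $ab$ in an exposed blossom $K$. The union of perfect matchings of $K-a$ and $K-b$ contains an alternating path of even length from $a$ to $b$. With $ab$ it forms an odd cycle, and the rest of $K$ is perfectly matched. Hence some set $U$ of $2\nu+\rho$ sites is partitioned into $\rho$ odd cycles and a matching.

Orient these cycles. In the principal minor $\det H_U$, consider the coefficient of the product of $e^{i\varphi_{uv}}$ over their bonds. It comes only from permutations consisting of these oriented cycles and of transpositions on the remaining sites. All such terms have the same sign, and at least one is present. The minor is therefore a nonzero trigonometric polynomial, which vanishes with probability zero. Thus $H$ has rank at least $2\nu+\rho$, and almost surely
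\begin{equation}
\Delta(G)=\rho(G)\ge0 .
\label{rho}
\end{equation}
This explains the sign observed in Ref.~\onlinecite{Berkovits}.

The ingredients of Eq.~(\ref{rho}) are known. The identity $2\nu+\rho=2\nu_f$ is classical \cite{Balas,Pulleyblank}, and similar determinant expansions appear in Refs.~\onlinecite{Akbari,LMST}. The Gallai-Edmonds decomposition was applied to zero modes of Majorana networks by Damle \cite{Damle}. Our task is to estimate $\rho$.

\subsection{Blossoms of an inflated graph}
\label{chains}

A blossom has no bridge. Indeed, deleting either endpoint of a bridge shows that the opposite side has even size, whereas the total size is odd. A blossom that contains an inserted site therefore contains both of its neighbors, and hence its whole chain. So each blossom is the inflation of a connected bridgeless subgraph of the seed.

Let a maximum matching expose the blossom $K$. Consider a chain
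\begin{equation}
u=x_0,\ x_1,\ \dots,\ x_\ell,\ x_{\ell+1}=v
\end{equation}
that starts at $u\in K$ and is not contained in $K$. Then $x_1\in A$. If $x_1$ is an inserted site, it must be matched to $x_2\in D$, because $K$ is exposed. If $x_2$ is also inserted, it is a singleton, so $x_3\in A$. Continuing in this way, the sites alternate between $A$ and $D$, and each inserted site of odd index is matched to its successor. At the far end,
\begin{equation}
\begin{aligned}
\ell\text{ even:}&\quad v\in A,\\
\ell\text{ odd:}&\quad v\in D\text{ is matched to }x_\ell\in A.
\end{aligned}
\label{ends}
\end{equation}
In neither case does $v$ lie in an exposed component.

This has two consequences. A blossom contains every chain between two of its seed sites. Also, no seed edge joins two blossoms exposed by the same maximum matching.

\subsection{Seed graphs with arbitrary degrees}
\label{switch}

We now prove Eq.~(\ref{main}) under (A1)--(A3). The argument is a weighted form of the switching method \cite{McKay}. We join three blossoms into one, and bound the total weight of the ways in which this can be undone.

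Condition on the degrees, on the backbone lengths, and on the list of mobile lengths. Label the mobile chains and the two ends of each. A \emph{configuration} specifies the seed site to which each labeled end is attached. By (A2) and (A3), all admissible configurations are equally likely.

\emph{The move.} Consider a configuration with $\rho\ge3$. Each blossom contains a seed cycle that does not pass through all seed sites, so by (A1) it contains a mobile chain. Among all blossoms fix one, $K_0$, with the largest number of mobile chains. Fix also a maximum matching that exposes $\rho$ blossoms, including $K_0$.

Choose an ordered pair $K_1,K_2$ of distinct blossoms among the other $\rho-1$ exposed ones. Let $m_i$ be the number of mobile chains in $K_i$, and choose one of their $2m_i$ ends, $q_i$. Let $a_i$ be the seed site at this end and $b_i$ its neighbor along the chain. The move reattaches the three ends cyclically:
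\begin{equation}
b_0a_0,\ b_1a_1,\ b_2a_2\ \longrightarrow\ b_0a_1,\ b_1a_2,\ b_2a_0 .
\label{move}
\end{equation}

Degrees and chain lengths are preserved. The seed remains simple, since no seed edge joined two of the $K_i$. A connected seed remains connected, since the $K_i$ have no bridges. The result $G'$ is therefore admissible.

Give the move the weight $1/(8m_0m_1m_2)$. The total weight leaving the configuration is then
\begin{equation}
(\rho-1)(\rho-2).
\label{out}
\end{equation}

\emph{The merged blossom.} The union $K=K_0\cup K_1\cup K_2$ is factor-critical in $G'$. By cyclic symmetry it suffices to delete a site $v\in K_0$. Take a perfect matching of $K_0-v$ in $G$. If it avoids $b_0a_0$, add the bond $b_1a_2$ and perfect matchings of $K_1-b_1$ and $K_2-a_2$. If it uses $b_0a_0$, replace that bond by $b_0a_1$ and $b_2a_0$, and add perfect matchings of $K_1-a_1$ and $K_2-b_2$. Either way we obtain a perfect matching of $K-v$ in $G'$.

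Rematching inside $K$ gives a matching of $G'$ that misses $\delta-2$ sites. Since $G'-A$ has two fewer odd components than $G-A$, this matching attains Eq.~(\ref{TB}), and $A$ is a barrier of $G'$. Every blossom of $G'$ therefore lies inside an odd component of $G'-A$. Moreover, $K$ and the $\rho-3$ untouched exposed blossoms are factor-critical and exposed, so they are blossoms of $G'$. Hence
\begin{equation}
\rho(G')\ge\rho(G)-2 .
\label{drop}
\end{equation}

The blossom $K$ has $m=m_0+m_1+m_2>m_0$ mobile chains, and every other blossom of $G'$ has at most $m_0$. Thus \emph{$K$ is determined by $G'$ alone}.

\emph{Moves entering a configuration.} Fix the final configuration, and with it $K$ and $m$. A move leading to it is determined by $(q_0,q_1,q_2)$. Any two of the corresponding edges disconnect the seed graph of $K$.

In a connected bridgeless graph, call two edges equivalent if they lie on exactly the same cycles. Two distinct edges are equivalent precisely when they form a cut. Deleting an equivalence class leaves connected pieces, which the edges of the class join in a ring. These are the series classes of the graph \cite{Oxley}.

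The three chains of a move thus belong to one class. By Eq.~(\ref{move}), their ends $q_i$ all point in the same direction around its ring. Fix a class with $s$ mobile chains and a direction. We have $s\le N_o$, since each piece contains a seed site. Number these chains cyclically in the chosen direction, and place a cut on the last bond of each. If $q_1$ is at cut $j$, then $q_0$ and $q_2$ are at cuts $j-d$ and $j+d'$, with $1\le d,d'<s$.

The arc from cut $j-d$ to cut $j$ is $K_1$, and the arc from $j$ to $j+d'$ is $K_2$. For fixed $q_1$, therefore, $m_1$ is strictly increasing in $d$, $m_2$ is strictly increasing in $d'$, and
\begin{equation}
m_1\ge d,\qquad m_2\ge d' .
\end{equation}
Set $h=\sum_{d=1}^{N_o}1/d$ and split the weight as
\begin{equation}
\frac{1}{8m_0m_1m_2}=\frac1{8m}\Bigl(\frac1{m_0m_1}+\frac1{m_0m_2}+\frac1{m_1m_2}\Bigr).
\label{split}
\end{equation}

Consider the first term, at fixed $q_1$ and $d$. By the choice of $K_0$,
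\begin{equation}
m_2\le(m-m_1)/2\le m_0 .
\end{equation}
There are thus at most $(m-m_1)/2$ choices of $d'$, and $1/m_0$ sums over them to at most one. Summing $1/m_1$ over $d$ gives at most $h$. The second term is treated in the same way. Since $q_1$ has $2m$ possible values,
\begin{equation}
\sum_{\rm moves}\Bigl(\frac1{m_0m_1}+\frac1{m_0m_2}\Bigr)\le4mh .
\label{minor}
\end{equation}

For the third term we use the fact that $K_1$ and $K_2$ have odd size. Let $n_j$ be the number of sites between cuts $j-1$ and $j$. Define signs by $\sigma_0=1$ and $\sigma_j=(-1)^{n_j}\sigma_{j-1}$ for all integers $j$. As $|K|$ is odd, $\sigma_{j+s}=-\sigma_j$. A move requires $\sigma_{j-d}=\sigma_{j+d'}=-\sigma_j$. For the given class and direction, the sum of $1/(m_1m_2)$ is therefore at most
\begin{equation}
\sum_{j=1}^{s}\sum_{d,d'=1}^{N_o}
\frac{(\sigma_j-\sigma_{j-d})(\sigma_j-\sigma_{j+d'})}{4dd'} .
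\label{spin}
\end{equation}
Extending the range of $d$ and $d'$ is allowed because each numerator is $0$ or $4$.

On the $s$-dimensional space of antiperiodic sequences, the shift $(W\sigma)_j=\sigma_{j+1}$ is unitary. Expression (\ref{spin}) equals $\frac14\langle\sigma,T^2\sigma\rangle$, where
\begin{equation}
T=\sum_{d=1}^{N_o}\frac{1-W^d}{d}
\end{equation}
is normal and $\langle\sigma,\sigma\rangle=s$. Young's inequality \cite{Young} states that $\sum_{d=1}^{n}\cos(d\omega)/d\ge-1$ for all $n$ and all real $\omega$. Each eigenvalue $\tau$ of $T$ thus satisfies $0\le\operatorname{Re}\tau\le h+1$, and so $\operatorname{Re}(\tau^2)\le(h+1)^2$. Being real, expression (\ref{spin}) is at most $s(h+1)^2/4$.

The values of $s$, summed over classes and directions, add up to $2m$. With Eqs.~(\ref{split}) and (\ref{minor}), the total weight entering any configuration is at most
\begin{equation}
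\frac{(h+1)^2+8h}{16}\le\Bigl(\frac{h+5}{4}\Bigr)^2\le\Lambda^2,
\label{in}
\end{equation}
where $\Lambda=\frac14\ln N_o+\frac32$ and we used $h\le1+\ln N_o$.

\emph{The bound.} Sum the weights of all moves that start from configurations with $\rho\ge r$, where $r\ge3$. Equations (\ref{out}), (\ref{drop}), and (\ref{in}) give
\begin{equation}
\E\bigl[(\rho-1)(\rho-2)\mathbf 1_{\rho\ge r}\bigr]\le\Lambda^2\,\PP(\rho\ge r-2).
\label{balance}
\end{equation}
At $r=3$ this implies $\E[\max(\rho-2,0)^2]\le\Lambda^2$. By Eq.~(\ref{rho}) and the triangle inequality,
\begin{equation}
\E\Delta\le(\E\Delta^2)^{1/2}\le\Lambda+2=\tfrac14\ln N_o+\tfrac72,
\label{rms}
\end{equation}
which proves Eq.~(\ref{main}). Iterating Eq.~(\ref{balance}) at $r=3,5,\dots,2j+1$ also gives
\begin{equation}
\PP(\Delta>2j)\le\frac{\Lambda^{2j}}{(2j)!}.
\label{tail}
\end{equation}

\subsection{Seed graphs of degree two}

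To see that Eq.~(\ref{main}) is sharp, take an RRG of degree two with independent lengths and fixed $0\le p<1$. The inflated graph is a union of cycles, and $\Delta$ counts the odd ones. A seed cycle with $s$ edges inflates to an odd cycle with probability $[1-(2p-1)^s]/2$.

There are $n!\,\kappa_n$ labeled 2-regular graphs on $n$ sites, where $\kappa_n=e^{-3/4}(\pi n)^{-1/2}[1+O(1/n)]$ \cite{FS}. The expected number of $s$-cycles is $\kappa_{N_o-s}/(2s\kappa_{N_o})$. For $3\le s\le N_o/2$ this is at least $[1-O(1/N_o)]/(2s)$. Summing over these $s$ and comparing with Eq.~(\ref{main}),
\begin{equation}
\E\Delta=\tfrac14\ln N_o+O(1).
\label{sharp}
\end{equation}
Equation (\ref{rms}) then bounds the variance by $O(\ln N_o)$, so $\Delta/\ln N_o\to\frac14$ in probability. An $O(1)$ bound must therefore involve a condition on the ensemble.

\subsection{Random inflation and bounded deviations}
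\label{bounded}

Let the lengths be independent, with $0<p<1$, and put $y=\max(p,1-p)$. For a set $S$ of seed sites, let $\partial S$ be the set of seed edges with exactly one end in $S$. Let $G^S$ be the inflation of $G_o-S$.

Suppose $S$ is the set of seed sites of a blossom $K$, and take a maximum matching that exposes $K$. The graph $G^S$ is obtained by deleting $K$ and the inserted sites on $\partial S$. By Sec.~\ref{chains}, these inserted sites are singletons or belong to $A$, and no deleted site is matched to a surviving site of $A$. The restricted matching therefore attains Eq.~(\ref{TB}) in $G^S$, with the surviving part of $A$ as a barrier.

Now apply Eq.~(\ref{ends}) to a chain of $\partial S$. If it is even, its outer endpoint lies in this barrier and is covered by every maximum matching of $G^S$. If it is odd, its outer endpoint is missed by the restricted matching. So $G^S$ determines the parity that each chain of $\partial S$ must have. These parities are independent of $G^S$. For every fixed seed we obtain
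\begin{equation}
\PP(S\text{ is the seed set of a blossom})\le y^{|\partial S|}.
\label{peierls}
\end{equation}

We sum this bound in three ensembles, and define a number $\lambda(y)$ for each. The first is the uniform graph with prescribed degrees $k_v$. We assume that their empirical distribution converges to $P(k)$, and their mean to $\langle k\rangle=\sum_kkP(k)\in(0,\infty)$. Here
\begin{equation}
\lambda(y)=\frac1{\langle k\rangle}\sum_kk(k-1)P(k)\,y^{k-2}.
\label{lambda}
\end{equation}
The second is the ERG with edge probability $c/N_o$. The third is the SWG, in which each pair not adjacent on the ring is joined with probability $c/N_o$. With $w=e^{-c(1-y)}$, set
\begin{equation}
\lambda_{\rm ERG}=cw,\qquad \lambda_{\rm SWG}=cy^2w\,\frac{1+w}{1-w}.
\label{lambda2}
\end{equation}

Assume $\lambda(y)<\theta<1$, and fix a small $\epsilon>0$. Blossoms are disjoint, so at most $(1+M_o/N_o)/\epsilon$ of them have more than $\epsilon N_o$ seed sites or more than $\epsilon N_o$ mobile chains. This number has bounded mean.

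For any other blossom, the mobile edges inside $S$ form a graph $F$ with $1\le m\le\epsilon N_o$ edges. At most $(2m-1)!!/\prod_vf_v!$ graphs $F$ have given degrees $f_v$. In each ensemble we bound the expected number of these blossoms by
\begin{equation}
(2m-1)!!\,\alpha^m\,[x^{2m}]Z(x),
\label{first}
\end{equation}
where $[x^{2m}]$ extracts a coefficient and the series $Z$ has nonnegative coefficients.

\emph{Prescribed degrees.} We use a standard switching estimate \cite{McKay,GO}. Let $J$ be the sum of the $k_{\max}+1$ largest degrees. Our assumptions make the degrees uniformly integrable, so $J=o(N_o)$.

Suppose the seed contains a subgraph $F'\subset F$, with degrees $f'_v$, and a further edge $uv$ of $F$. Choose a directed edge $ab$ outside $F'$, with $a$ neither equal nor adjacent to $u$, and $b$ neither equal nor adjacent to $v$. There are at least $2M_o-2m-2J$ choices. Replace $uv,ab$ by $ua,vb$. Each resulting graph contains $F'$ and arises in at most $(k_u-f'_u)(k_v-f'_v)$ ways. Adding the edges of $F$ one at a time gives, for large $N_o$,
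\begin{equation}
\PP(F\subset G_o)\le\alpha^m\prod_v\frac{k_v!}{(k_v-f_v)!},
\end{equation}
where $1/\alpha=N_o(\langle k\rangle-3\epsilon)$.

In a blossom $f_v\ge2$ for all $v\in S$, and $|\partial S|=\sum_{v\in S}(k_v-f_v)$. Hence Eq.~(\ref{first}) holds with
\begin{equation}
Z=\prod_v\Bigl[1+\sum_{f\ge2}\binom{k_v}{f}x^fy^{k_v-f}\Bigr].
\end{equation}
For $x\ge0$, Taylor's theorem gives
\begin{equation}
\ln Z\le\frac{x^2}{2}\sum_vk_v(k_v-1)(x+y)^{k_v-2}.
\label{Z1}
\end{equation}

\emph{Independent edges.} In the ERG and the SWG, $\alpha=c/N_o$. Each possible mobile edge leaving $S$ contributes a factor $1-\alpha(1-y)$ to the mean of $y^{|\partial S|}$. For large $N_o$ this is at most $w_\epsilon=w^{1-2\epsilon}$ per site of $S$. Write $\tilde w=w_\epsilon e^x$. In the ERG $f_v\ge2$, so we may take $Z=[1+w_\epsilon(e^x-1-x)]^{N_o}$, and
\begin{equation}
\ln Z\le N_o\,\frac{x^2}{2}\,\tilde w .
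\label{Z2}
\end{equation}

In the SWG, divide $S$ into maximal arcs of the ring. Each arc has two backbone edges in $\partial S$. A one-site arc needs $f_v\ge2$, and a longer arc needs $f_v\ge1$ at both ends. An arc of $j$ sites thus has weight $y^2w_\epsilon(e^x-1-x)$ if $j=1$, and $y^2w_\epsilon^j(e^x-1)^2e^{(j-2)x}$ if $j\ge2$. Let $Z$ be the product, over all arcs, of one plus the weight. For $\tilde w<1$,
\begin{equation}
\ln Z\le N_o\,\frac{x^2}{2}\,y^2\Bigl(\tilde w+\frac{2\tilde w^2}{1-\tilde w}\Bigr).
\label{Z3}
\end{equation}

\emph{Summation.} Since $\lambda(y)<\theta$, each of Eqs.~(\ref{Z1})--(\ref{Z3}) gives $\ln Z\le\theta x^2/(2\alpha)$ on a fixed interval $0\le x\le x_0$, for all small $\epsilon$ and large $N_o$. Take $x^2=2m\alpha/\theta$, which is below $x_0^2$ when $\epsilon$ is small. Use $[x^{2m}]Z\le Z(x)/x^{2m}$ and $(2m-1)!!\le\sqrt2\,(2m/e)^m$. Expression (\ref{first}) is then at most $\sqrt2\,\theta^m$, which is summable. Therefore
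\begin{equation}
\lambda(y)<1\quad\Longrightarrow\quad\E\Delta=O(1).
\label{O1}
\end{equation}
By Eq.~(\ref{transfer}), the same holds for sequential inflation.

For every $\bar L\ge1$ we have $y<0.568$, and the condition is easy to check.

(i) For the RRG, $\lambda=(k-1)y^{k-2}<0.97$ for all $k\ge4$.

(ii) For the ERG, $\lambda\le1/[e(1-y)]<0.86$ for all $c$.

(iii) For the SWG with $c=5$, the value used in Ref.~\onlinecite{Berkovits}, $\lambda<0.24$.

(iv) For the SFG with $P(k)\propto k^{-\gamma}$, $k\ge2$, and $2<\gamma\le3$, the sign of $\lambda-1$ is that of
\begin{equation}
\sum_{k\ge2}(3/k)^{\gamma-1}\bigl[(k-1)y^{k-2}-1\bigr].
\end{equation}
The only positive term is $k=3$, and it is below $0.14$. The terms $k=5,6$ together are below $-0.21$, so $\lambda<1$.

\subsection{Planar seed graphs}
\label{planar}

Call a chordless seed cycle \emph{shielded} if all its outside neighbors lie on a second, disjoint seed cycle, the \emph{shield}. We call the edges between the two cycles \emph{spokes}. In the triangular lattice a triangle is shielded by a 9-cycle. In the honeycomb lattice a hexagon is shielded by an 18-cycle.

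Suppose all chains of the shield are odd. The inflated shield is then a cycle of $2r$ sites. Let $I$ be the alternate class of its sites that contains no seed site. The other class is $\Gamma(I)$. The $r\times r$ block of $H$ between them is almost surely invertible, since its determinant is a sum of two distinct monomials in the phases.

In a zero mode, the equations on $I$ force the amplitudes on $\Gamma(I)$ to vanish. The equations on $\Gamma(I)$ then determine the amplitudes on $I$. Deleting the shield therefore preserves $\eta$. It also preserves $\delta$. Indeed, every bond meeting the shield meets $\Gamma(I)$, so a matching has at most $r$ such bonds, and the shield itself has a perfect matching.

Suppose in addition that all spokes are even. After the shield is deleted, (R1) removes what remains of them and isolates the inner cycle. Hence
\begin{equation}
\Delta(G)=\Delta(\text{inner cycle})+\Delta(\text{remainder}).
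\label{shield}
\end{equation}
If the inflated inner cycle is odd, the first term is one. By Eq.~(\ref{rho}) the second is nonnegative. Repeating the reduction shows that $\Delta$ is at least the size of any family of disjoint patterns of this kind.

Now generate a DTG or VTG from $n$ independent uniform points in a square of area $n$, and apply Poisson or sequential inflation with any fixed $\bar L>0$. Pack the square with disjoint boxes of a large fixed side. In each box place a patch of the triangular lattice. Require that the box contain exactly one point in a small disk around each patch site, and no other point.

For small enough disks, the central triangles have empty circumdisks contained in the box. There the DTG has the connectivity of the triangular lattice, and the VTG that of the honeycomb lattice. The box thus contains a shielded cycle, and we further prescribe the finitely many chain lengths of the pattern.

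For Poisson points and Poisson lengths, the boxes meet these requirements independently, with a fixed positive probability. A positive fraction of them do so, except with probability exponentially small in $n$. Conditioning on the number of points and on the total length multiplies that probability by at most $O(n)$. Since $N_o=O(n)$, there is a constant $c_0=c_0(\bar L)>0$ such that, for large $n$,
\begin{equation}
\PP(\Delta\ge c_0N_o)\ge1-e^{-c_0n}.
\label{extensive}
\end{equation}
For these seeds the matching formula overestimates even the density of zero-energy states.

\section{Robustness to the choice of hoppings}
\label{s4}

The results above allow arbitrary nonzero moduli, so they are unaffected by bond disorder. We now drop the assumption of random flux. Equation (\ref{lower}) still gives $\Delta\le\rho$. The upper bounds in Eqs.~(\ref{main}), (\ref{tail}), and (\ref{O1}) therefore hold for all hoppings, including the adjacency matrix. What remains is that $\Delta$ may be negative.

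Let $X$ be the set of seed sites in the largest cluster connected by odd chains, with ties broken by a fixed ordering. Choose a spanning tree of this cluster and delete its root. The first inserted site of each adjacent tree chain becomes a leaf. Since the chain is odd, (R1) removes it together with its far endpoint. Continuing along the tree removes all of $X$.

Let $\beta$ be the number of cycles in $G_o-X$. Deleting at most $\beta$ further sites leaves a forest. By (R1) and (R2),
\begin{equation}
|\Delta|\le2+2\beta
\label{beta}
\end{equation}
simultaneously for all nonzero hoppings.

To bound $\beta$, take prescribed degrees and independent lengths as in Sec.~\ref{bounded}. Assume also that the second moment of the degrees converges to that of $P$, and that the latter is finite. Put $g(z)=\sum_kkP(k)z^{k-1}/\langle k\rangle$, so that $g'=\lambda$. Suppose that some $0<z<1$ satisfies
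\begin{equation}
z=1-p+p\,g(z),\qquad\lambda(z)<1 .
\label{zcond}
\end{equation}
We follow the duality argument for giant components \cite{MR,Jsus}. It suffices to work with a uniform pairing of half-edges, which is simple with probability bounded away from zero \cite{Jsimple}.

The first condition says that the odd chains percolate. In the limiting branching process, $z$ is the probability that a given edge does not begin an infinite path of odd chains. The fraction $|X|/N_o$ converges to the survival probability, and all other clusters have size $o(N_o)$ \cite{Jperc}. Membership of $X$ is thus determined by a large finite neighborhood, apart from an arbitrarily small fraction of sites.

Let $k'_v$ be the degrees in $G_o-X$. Counting directed edges and directed two-edge paths that avoid $X$ gives, in probability,
\begin{align}
N_o^{-1}\sum_vk'_v&\to\langle k\rangle\,g(z)^2,\\
N_o^{-1}\sum_vk'_v(k'_v-1)&\to\langle k\rangle\,g(z)^2\lambda(z).
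\end{align}
The second-moment assumption makes the exceptional sites negligible in both sums. With probability tending to one, the ratio of the second sum to the first is below a fixed $\theta<1$.

Reveal $X$ and all edges meeting it, with their parities. The remaining $2M'=\sum_vk'_v$ half-edges are paired uniformly, with independent parities, conditioned only on $X$ remaining the largest odd cluster. Without that conditioning the mean component size is bounded (Lemma 5.2 of Ref.~\onlinecite{Jsus}). The conditioning event therefore has probability tending to one.

At most $M'$ sites have $k'_v\ge2$. Maclaurin's inequality then bounds the expected number of $s$-cycles in the unconditioned pairing by
\begin{equation}
\frac{\theta^s}{2s}\prod_{i=0}^{s-1}\frac{2M'-2i}{2M'-2i-1}\le\theta^s .
\end{equation}
So $\beta$ is bounded in probability, and Eq.~(\ref{beta}) gives
\begin{equation}
\lim_{r\to\infty}\ \limsup_{N_o\to\infty}\ \PP\Bigl(\max_{\{t_{uv}\ne0\}}|\Delta|>r\Bigr)=0 .
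\label{allt}
\end{equation}

This extends to the ERG by conditioning on its degrees, and to sequential inflation by Eq.~(\ref{transfer}). For $\bar L\ge1$ it covers every RRG with $k\ge6$ and every ERG with $c\ge6$. In these cases $1-p+p\,g(0.62)<0.62$, so $z<0.62$ and $\lambda(z)<0.74$.

For planar seeds, removing the flux does not restore the conjecture. Set all $t_{uv}=1$. The shield block of Sec.~\ref{planar} has determinant $\pm[1-(-1)^r]$, so Eq.~(\ref{shield}) holds when $r$ is odd. Use patterns with $r$ odd and an even inner cycle, in which one designated inner edge and one designated spoke have lengths $0$ and $2$, in either order. Except with exponentially small probability, there are $n'\ge c_1n$ disjoint such patterns, for some $c_1>0$.

Given everything except these orders, the orders are independent and equally likely. In one order the inner cycle has length divisible by four and carries two zero modes. In the other it carries none. The remainder is the same in both cases. Conditionally, $\Delta$ is thus a constant minus twice a binomial variable with parameters $n'$ and $\frac12$. It follows that
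\begin{equation}
\PP(|\Delta|\le r)=O\bigl((r+1)/\sqrt{n}\bigr)
\end{equation}
uniformly in $r\ge0$.

Random flux removes the two zero modes of each such cycle, and by Eqs.~(\ref{lower}) and (\ref{rho}) it cannot increase the nullity of the remainder. In VTGs and DTGs it therefore removes an extensive number of zero modes.

\section{Discussion and Conclusions}
\label{s5}

With random flux, the difference between matching deficiency and nullity counts the blossoms that a maximum matching can expose. When the seed is random subject only to its degrees, the mean of this count is at most $\frac14\ln N_o+\frac72$. Up to an additive constant, no degree sequence gives a larger mean deviation than a random union of cycles. Under the condition of Eq.~(\ref{O1}), the conjecture of Ref.~\onlinecite{Berkovits} holds with bounded mean error. For Voronoi and Delaunay seeds it fails, because a positive density of short cycles is decoupled from the rest of the network.

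The main bound also applies without inflation. Since $\rho=2(\nu_f-\nu)$, a uniformly random simple graph on $n$ vertices with any realizable degree sequence satisfies
\begin{equation}
\E(\nu_f-\nu)\le\tfrac18\ln n+\tfrac74 ,
\end{equation}
and the coefficient $\frac18$ is optimal. This includes the ERG at $c=e$, which lies outside the range of Ref.~\onlinecite{GKSS}.

Three questions are left open. First, we have shown that $\lambda(y)<1$ is sufficient for a bounded mean deviation, but not that it is necessary. For the randomly inflated RRG of degree three we obtain only the logarithmic bound. Second, without flux our two-sided estimate requires Eq.~(\ref{zcond}), and elsewhere we control only the positive part of $\Delta$. Third, the constant in Eq.~(\ref{extensive}) comes from one rare pattern, and the actual density of exposed blossoms in the planar ensembles remains to be determined.

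\end{document}
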